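\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=magenta,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assump}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title{Minimal hypersurfaces in spheres with optimal Ricci pinching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Minimal hypersurface, Ricci pinching, Codazzi tensor, non-concave curvature function.}
\subjclass[2020]{Primary 53C24; Secondary 53C42, 53C20}

\begin{document}

\begin{abstract}
We determine the optimal Ricci pinching constant for minimal hypersurfaces of odd dimension $n=2k+1$ in the unit sphere: a complete one with $\Ric\geq n(n-3)/(n-1)$ is totally geodesic or covers the Clifford hypersurface $\mathbb S^k\times\mathbb S^{k+1}$. In particular, the equator is the only complete minimal hypersurface of $\mathbb S^4$ with positive Ricci curvature. We also show that on a closed three-manifold with nonnegative Ricci curvature, every Codazzi tensor of constant trace is parallel. The trace may be replaced by any symmetric function of the eigenvalues with ellipticity ratio at most $3/2$, concave or not. Finally, we obtain an integral inequality in $\mathbb S^4$ which is sharp on both the Clifford and the Cartan hypersurface.
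\end{abstract}

\maketitle

\section{Introduction}

Let $M^n$ be a connected minimal hypersurface immersed in the unit sphere $\mathbb S^{n+1}$, with second fundamental form $A$, principal curvatures $\lambda_1,\dots,\lambda_n$ and $S=|A|^2$. By the Gauss equation, the eigenvalues of the Ricci tensor are $n-1-\lambda_i^2$. After the equator, the simplest examples are the Clifford hypersurfaces
\[
C_{p,n-p}=\mathbb S^p\big(\sqrt{p/n}\big)\times\mathbb S^{n-p}\big(\sqrt{(n-p)/n}\big),
\]
whose principal curvatures are $\sqrt{(n-p)/p}$ and $-\sqrt{p/(n-p)}$. We ask which lower bound on the Ricci curvature forces $M$ to be an equator. For even $n$ the answer is classical: $\Ric>n-2$ suffices, and $C_{n/2,n/2}$ shows that this is optimal. Our main result answers the question for odd $n$.

\begin{thm}\label{thm-odd}
Let $n=2k+1\geq3$, and let $M^n$ be a complete minimal hypersurface immersed in $\mathbb S^{n+1}$ with
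\begin{equation}\label{pinch}
\Ric\geq\frac{n(n-3)}{n-1},\qquad\text{or equivalently,}\qquad \max_i\lambda_i^2\leq\frac{k+1}{k}.
\end{equation}
Then $M$ is totally geodesic, or it covers a hypersurface congruent to $C_{k,k+1}$.
\end{thm}

Equality holds in \eqref{pinch} on $C_{k,k+1}$, so the constant is optimal. Together with the even case, this shows that among closed minimal hypersurfaces other than the equator, the most balanced Clifford hypersurface uniquely minimizes $\max_M\max_i|\lambda_i|$, up to congruence and coverings.

For $n=3$, condition \eqref{pinch} is $\Ric\geq0$. In this dimension the rigidity turns out to be intrinsic, and it holds for curvature functions $F$ of the following kind.

\begin{assump}\label{assum}
The function $F$ is smooth on a permutation invariant open subset of $\mathbb R^3$, and
\begin{itemize}
\item[(i)] $F$ is symmetric;
\item[(ii)] the derivatives $F_i=\partial F/\partial\lambda_i$ satisfy $0<F_i\leq\frac32F_j$ for all $i,j$.
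\end{itemize}
\end{assump}

The trace is the main example. Another is $\sum_i(\lambda_i+\frac15\sin\lambda_i)$, which is neither convex nor concave.

\begin{thm}\label{thm-cod}
Let $(M^3,g)$ be closed and connected with $\Ric\geq0$, and let $B$ be a smooth Codazzi tensor on $M$ with eigenvalues $\lambda_i$. If $F(\lambda_1,\lambda_2,\lambda_3)$ is constant for some $F$ satisfying Assumption \ref{assum}, then $B$ is parallel.

In particular, a closed hypersurface of $\mathbb S^4$ with $\Ric\geq0$ and constant mean curvature, or more generally constant $F$, is a round sphere or covers a product $\mathbb S^1(\rho)\times\mathbb S^2(\sqrt{1-\rho^2})$.
\end{thm}

The proof also gives an inequality without curvature hypotheses. Recall that Cartan's minimal hypersurface in $\mathbb S^4$ has constant principal curvatures $\sqrt3,0,-\sqrt3$.

\begin{thm}\label{thm-int}
Let $M^3$ be a closed minimal hypersurface immersed in $\mathbb S^4$, and put $\Lambda=\max_i|\lambda_i|$ at each point. Then
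\begin{equation}\label{int-ineq}
\int_M\Big((2S-3\Lambda^2)(S-6)+4(2\Lambda^2-S)(\Lambda^2-2)\Big)d\mu\geq0 .
\end{equation}
Equality holds if and only if, up to congruence, $M$ covers the equator, $C_{1,2}$, or Cartan's minimal hypersurface.
\end{thm}

The coefficients $2S-3\Lambda^2$ and $2\Lambda^2-S$ in \eqref{int-ineq} are always nonnegative.

Pinching problems for minimal submanifolds begin with Simons \cite{Si}, Chern--do Carmo--Kobayashi \cite{CDK} and Lawson \cite{La}, who classified the closed minimal hypersurfaces with $S\leq n$. Ejiri \cite{Ej} classified the closed simply connected minimal submanifolds with $n\geq4$ and $\Ric\geq n-2$; see Xu--Gu \cite{XG} for parallel mean curvature. All his examples other than the equator have even dimension. Odd dimensions were studied further by Shen \cite{Sh} and Li \cite{Li93}. For odd-dimensional hypersurfaces, Simons' inequality gives rigidity when $\Ric\geq n-2-\frac1{n-1}$, and we know of no better constant in the literature. The constant in \eqref{pinch} is $n-2-\frac2{n-1}$. It appears in the work of Vlachos \cite{Vl}, who showed that an odd-dimensional closed oriented minimal submanifold with $\Ric>\frac{n(n-3)}{n-1}$ is homeomorphic to a sphere, or to a spherical space form if $n=3$. Related topological results are due to Dajczer--Vlachos \cite{DV}. In $\mathbb S^4$, Li \cite{Li95} characterized $C_{1,2}$ by the two-sided bound $0\leq\Ric\leq\frac32$; see also Hasanis--Vlachos \cite{HV}. Rigidity of Codazzi tensors of constant trace, and of hypersurfaces of constant mean curvature, is classical under nonnegative \emph{sectional} curvature; see Berger--Ebin \cite{BE} and Nomizu--Smyth \cite{NS}.

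To our knowledge, rigidity at the threshold \eqref{pinch} was open in every odd dimension, even for hypersurfaces of $\mathbb S^4$. The difficulty is that \eqref{pinch} allows $S$ to take any value in $[0,n+1]$. Simons' formula has the wrong sign where $S>n$, and the second gap theorems of Peng--Terng \cite{PT} and their successors require $S\geq n$ everywhere. Our results concern codimension one, and we leave the optimal constant in higher codimension open.

Our treatment of the gradient terms resembles that in the pinching estimate of Li--Wang--Wei \cite{LWW} for surfaces expanding by non-concave curvature functions, which builds on Andrews \cite{An}. There the test function is chosen to give the zero-order terms a sign. The gradient terms are then written out in full with the Codazzi equations, and at a critical point they reduce to an explicit quadratic form whose sign needs no concavity. Following them, we write out the gradient terms in full, but we use the divergence theorem in place of the maximum principle. We construct vector fields $V$ with
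\[
\dv V=\sum_{i<j}w_{ij}K_{ij}+\text{gradient terms},
\]
where $K_{ij}$ are the sectional curvatures of the principal planes. Simons' formula is the case $w_{ij}=(\lambda_i-\lambda_j)^2$. We choose other weights, for which the first term has a sign under a Ricci bound.

For Theorem \ref{thm-odd} we combine Simons' field with the one behind an integral formula of Peng--Terng \cite{PT}. This produces a negative multiple of $|\nabla S|^2$, which would vanish at a critical point of $S$. An exponential factor compensates for this term. The oddness of $n$ enters only through the algebraic inequality of \S\ref{sec-zero}.

For Theorems \ref{thm-cod} and \ref{thm-int} we use the three terms of the two-form of de Almeida--Brito \cite{AB}, with weights depending on the ratio of the two eigenvalue gaps. The weights are chosen so that the field extends across multiple eigenvalues. The gradient terms split into one square and three binary quadratic forms, and, as in \cite{LWW}, no second derivative of $F$ survives.

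\section{Notations and preliminaries}

Let $B=(h_{ij})$ be a Codazzi tensor on $(M^n,g)$, and write $h_{ijl}=\nabla_lh_{ij}$ and $h_{ijlm}=\nabla_m\nabla_lh_{ij}$. Both are symmetric in the first three indices. At a given point we use an orthonormal eigenbasis $e_i$ of $B$ with eigenvalues $\lambda_i$, and $K_{ij}$ denotes the sectional curvature of $e_i\wedge e_j$. The Ricci identity gives
\begin{equation}\label{ricci-id}
h_{iijj}-h_{jjii}=(\lambda_i-\lambda_j)K_{ij}.
\end{equation}

\subsection{Divergence formulas}
Define the vector fields
\[
X=\tfrac12\nabla|B|^2,\qquad Z=\tfrac13\nabla\tr B^3,\qquad Y=BZ-B^2X .
\]
Thus $X_l=\sum_j\lambda_jh_{jjl}$ and $Z_l=\sum_j\lambda_j^2h_{jjl}$. The following formulas are those of Simons \cite{Si} and, in integrated form, of Peng--Terng \cite{PT}.

\begin{lem}\label{lem-div}
If $\tr B$ is constant, then
\begin{align}
\dv X&=\sum_{i<j}(\lambda_i-\lambda_j)^2K_{ij}+|\nabla B|^2,\label{divX}\\
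\dv Y&=\sum_{i<j}(\lambda_i-\lambda_j)^2\lambda_i\lambda_jK_{ij}-\sum_{i,j,l}\gamma_{ijl}h_{ijl}^2-|X|^2,\label{divY}
\end{align}
where $3\gamma_{ijl}=\lambda_i^2+\lambda_j^2+\lambda_l^2-2(\lambda_i\lambda_j+\lambda_j\lambda_l+\lambda_l\lambda_i)$.
\end{lem}

\begin{proof}
We have $\dv X=|\nabla B|^2+\sum_{j,l}\lambda_jh_{jjll}$ and $\sum_lh_{lljj}=0$, so \eqref{divX} follows from \eqref{ricci-id}. Since $\dv B=0$ and $\dv(B^2)=X$,
\begin{align*}
\dv(BZ)&=\sum_{j,l}\lambda_l\lambda_j^2h_{jjll}+2\sum_{i,j,l}\lambda_l\lambda_ih_{ijl}^2,\\
\dv(B^2X)&=\sum_{j,l}\lambda_l^2\lambda_jh_{jjll}+\sum_{i,j,l}\lambda_l^2h_{ijl}^2+|X|^2 .
\end{align*}
Subtract, apply \eqref{ricci-id} to each pair $j<l$, and symmetrize the coefficient of $h_{ijl}^2$.
\end{proof}

\subsection{Known results}\label{sec-known}
The divergence theorem holds for compactly supported Lipschitz vector fields. Two Lipschitz fields have the same derivative almost everywhere on the set where they agree. We also use the following results.
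\begin{itemize}
\item[(a)] A hypersurface of $\mathbb S^{n+1}$ with parallel second fundamental form is locally a round sphere or a standard product of two round spheres \cite{La}. If it is complete and connected, it covers one of these.
\item[(b)] A closed connected minimal hypersurface of $\mathbb S^4$ with constant principal curvatures covers, up to congruence, the equator, $C_{1,2}$ or Cartan's minimal hypersurface \cite{Ca}.
\item[(c)] A complete noncompact three-manifold with $\Ric\geq0$ and $\Scal\geq1$ has at most linear volume growth \cite{MW,CLS}.
\end{itemize}

\section{Estimate on the zero-order terms}\label{sec-zero}

This section is purely algebraic. Let $n=2k+1$ with $k\geq1$, and let $y\in[-1,1]^n$ satisfy $\sum_iy_i=0$. Put
\begin{equation}\label{notation}
\begin{gathered}
\sigma=|y|^2,\qquad d_i=1-y_i^2,\qquad D=\sum_id_i=n-\sigma,\\
\theta=\frac{k+1}k,\qquad K_{ij}=1+\theta y_iy_j .
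\end{gathered}
\end{equation}

\begin{prop}\label{prop-zero}
Let $0\leq r\leq\frac12$, with $r=\frac12$ if $D<2$. Then
\[
Q_0:=\sum_{i<j}(y_i-y_j)^2(1+ry_iy_j)K_{ij}\geq0 .
\]
\end{prop}

\begin{proof}
Because $\sum y_i=0$, we have
\begin{equation}\label{sums}
\begin{gathered}
\sum_{i<j}(y_i-y_j)^2=n\sigma,\qquad\sum_{i<j}(y_i-y_j)^2y_iy_j=-\sigma^2,\\
\sum_{i<j}(y_i-y_j)^2y_i^2y_j^2=\sigma\sum_iy_i^4-\Big(\sum_iy_i^3\Big)^2 .
\end{gathered}
\end{equation}

(i). Suppose that $\theta\sigma\leq n$. Writing $1+ry_iy_j=1-r/\theta+(r/\theta)K_{ij}$, we get
\[
Q_0=\Big(1-\frac r\theta\Big)\sigma(n-\theta\sigma)+\frac r\theta\sum_{i<j}(y_i-y_j)^2K_{ij}^2\geq0 .
\]

(ii). Suppose that $\theta\sigma>n$. Then $D<n/(k+1)<2$, so $r=\frac12$. Let
\[
N=|d|^2-\langle d,y\rangle^2/\sigma
\]
be the squared length of the component of $d=(d_i)$ orthogonal to $y$. Since $\sum y_i^4=n-2D+|d|^2$ and $\sum y_i^3=-\langle d,y\rangle$, the identities \eqref{sums} give
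\[
2Q_0=\frac\sigma k\big(kD+(k+1)N-n\big).
\]
We must therefore prove
\begin{equation}\label{goal}
kD+(k+1)N\geq n .
\end{equation}

After reordering and possibly replacing $y$ by $-y$, we may assume that $y_i\leq0$ on $I=\{1,\dots,k+1\}$. Then $y_i\geq0$ on the remaining set $J$ of $k$ indices. Indeed, otherwise at most $k-1$ entries are positive, so $\sum|y_i|\leq2(k-1)$ and $D\geq\sum(1-|y_i|)\geq3$. Put $u_i=1-|y_i|\in[0,1]$ and
\[
U=\sum_Ju_i,\qquad p=\sum_Iu_i(1-u_i),\qquad q=\sum_Iu_i^2(1-u_i).
\]
From $\sum y_i=0$ we get $\sum_I(1-u_i)=k-U>0$ and $\sum_Iu_i=1+U$. As $d_i=u_i+u_i(1-u_i)$,
\begin{equation}\label{D-low}
D\geq1+2U+p ,
\end{equation}
and in particular $U<1$.

Let $\ell=p/(k-U)\in[0,1]$, and define $\phi\in\mathbb R^n$ by $\phi_i=u_i$ on $I$ and $\phi_i=\ell$ on $J$. Then $\langle\phi,y\rangle=0$, so
\begin{equation}\label{N-low}
N\geq2\langle\phi,d\rangle-|\phi|^2\geq1+U-p+2q+2\ell U-k\ell^2 .
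\end{equation}
We bound $q$ from below in two ways. The Cauchy--Schwarz inequality gives $p^2\leq q(k-U)$, that is, $q\geq(k-U)\ell^2$. Hence
\begin{equation}\label{q1}
q+2\ell U-k\ell^2\geq\ell U(2-\ell)\geq0 .
\end{equation}
Next, $u_i+u_j\leq1+U$ for distinct $i,j\in I$. Summing over pairs in $I$,
\begin{align*}
(k+1)q-(1+U)p&=\sum_{i<j}(u_i-u_j)^2(1-u_i-u_j)\\
&\geq-U(k+1)\sum_Iu_i^2\geq-(k+1)U(1+U).
\end{align*}
Hence
\begin{equation}\label{q2}
q\geq\frac p{k+1}-2U .
\end{equation}
Inserting \eqref{q1} and \eqref{q2} into \eqref{N-low} yields $N\geq1-U-\frac k{k+1}p$. With \eqref{D-low}, this gives
\[
kD+(k+1)N\geq n+(k-1)U\geq n ,
\]
which is \eqref{goal}.
\end{proof}

\begin{rem}
At the point $y=(1,\dots,1,0,-1,\dots,-1)$, where $\theta\sigma=n+1$, the quantity $Q_0$ is negative for every $r<\frac12$. So the value $r=\frac12$ cannot be lowered.
\end{rem}

\section{Hypersurfaces of odd dimension}

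In this section we prove Theorem \ref{thm-odd}. Let $B=A/\sqrt\theta$, denote its eigenvalues by $y_i$, and keep the notation \eqref{notation}. By \eqref{pinch} we have $|y_i|\leq1$, and by the Gauss equation the numbers $K_{ij}$ in \eqref{notation} are the sectional curvatures of $M$. Define
\begin{equation}\label{V-def}
V=e^{-D}\big(X+r(D)Y\big),\qquad r(D)=\tfrac12\exp\big(-\tfrac18\max\{D-2,0\}\big).
\end{equation}
This field is locally Lipschitz. It is even in $B$, so it does not depend on a choice of unit normal.

\subsection{The gradient terms}

\begin{prop}\label{prop-grad}
Almost everywhere on $M$,
\[
\dv V\geq\tfrac1{40}\,e^{-D}|\nabla B|^2 .
\]
\end{prop}

\begin{proof}
Let $m=r$ where $D\leq2$ and $m=\frac98r$ where $D>2$. Since $\nabla D=-2X$, we have $\nabla(re^{-D})=2me^{-D}X$ almost everywhere. Lemma \ref{lem-div} gives
\[
e^D\dv V=\dv X+r\dv Y+2|X|^2+2m\langle X,Y\rangle=Q_0+Q_1 .
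\]
Here $Q_0\geq0$ by Proposition \ref{prop-zero}, and
\begin{equation}\label{Q1}
\begin{gathered}
Q_1=P+\sum_l\Big((2-r-2my_l^2)X_l^2+2my_lX_lZ_l\Big),\\
P=\sum_{i,j,l}(1-r\gamma_{ijl})h_{ijl}^2 .
\end{gathered}
\end{equation}
The expression $\gamma_{ijl}$ is convex in each of its three variables, so its maximum on $[-1,1]^3$ is attained at a vertex and equals $\frac53$. Thus every coefficient in $P$ is at least $\frac16$.

By the Codazzi equations, the terms of $P$ with a repeated index add up to $\sum_lP_l$, where $P_l=\sum_jc_{jl}h_{jjl}^2$ and
\[
c_{ll}=1+ry_l^2,\qquad c_{jl}=3-r(y_l^2-4y_jy_l)\quad(j\neq l).
\]
For $j\neq l$ we have $c_{jl}\geq\frac52-2|y_j|\geq2d_j$. Also $c_{ll}\geq1$ and $y_l^2d_l\leq\frac14$. Therefore $y_l^2d_j^2/c_{jl}\leq d_j/2$ for every $j$. As $B$ is traceless, $Z_l=-\sum_jd_jh_{jjl}$, and the Cauchy--Schwarz inequality gives
\[
(y_lZ_l)^2\leq\tfrac12DP_l .
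\]
Note that $2-r-2m\geq\frac38$. Completing the square in $X_l$, we find
\begin{equation}\label{square}
(2-r-2my_l^2)X_l^2+2my_lX_lZ_l\geq-\frac{m^2D}{2(2-r-2m)}\,P_l .
\end{equation}

We claim that the fraction in \eqref{square} is at most $\frac{27}{32}$. For $D\leq2$ it equals $D/4$. For $D>2$, put $\varepsilon=e^{-(D-2)/8}$. The claim then reads
\[
\tfrac3{16}D\varepsilon^2+\tfrac{13}8\varepsilon\leq2 .
\]
This is an equality at $D=2$, and the derivative of the left side in $D$ is $\frac3{16}\varepsilon^2(1-\frac D4)-\frac{13}{64}\varepsilon<0$. The claim follows.

Combining \eqref{Q1} and \eqref{square}, we conclude that
\[
Q_1\geq\tfrac5{32}P\geq\tfrac5{192}|\nabla B|^2\geq\tfrac1{40}|\nabla B|^2 .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm-odd}}
If $M$ is closed, integrating Proposition \ref{prop-grad} gives $\nabla A=0$. By Myers' theorem this covers all $n\geq5$.

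Suppose that $n=3$ and $M$ is noncompact. Then $\Ric\geq0$ and $S\leq4$, so $\Scal=6-S\geq2$. By \S\ref{sec-known}(c), $M$ has at most linear volume growth. Let $\eta$ be a Lipschitz function which equals $1$ on the ball of radius $R$ about a fixed point, vanishes outside the ball of radius $2R$, and satisfies $|\nabla\eta|\leq1/R$. We have $|V|\leq C|\nabla B|$ and $0\leq D\leq3$. Multiplying Proposition \ref{prop-grad} by $\eta^2$ and integrating by parts gives
\[
\int_M\eta^2|\nabla B|^2d\mu\leq C\int_M|\nabla\eta|^2d\mu\leq\frac CR
\]
for large $R$. Again $\nabla A=0$.

By \S\ref{sec-known}(a) and minimality, $M$ is totally geodesic or covers some $C_{p,n-p}$. In the second case \eqref{pinch} forces $p\in\{k,k+1\}$. \qed

\section{Codazzi tensors in dimension three}

Throughout this section $B$ is a Codazzi tensor on a three-manifold, with eigenvalues $\lambda_1\geq\lambda_2\geq\lambda_3$. Put
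\[
a=\lambda_1-\lambda_2,\qquad b=\lambda_2-\lambda_3,\qquad c=a+b,\qquad x=\frac{a+c}3=\lambda_1-\frac13\tr B .
\]
Replacing $B$ by $-B$ exchanges $a$ and $b$. Where $a\geq b$, we have
\begin{equation}\label{range}
0\leq b\leq x\leq a\leq\tfrac32x\leq c\leq2x .
\end{equation}

\subsection{The vector field}
For $\lambda_i\neq\lambda_j$ let
\[
\kappa_{ij}=\frac{h_{jji}}{\lambda_i-\lambda_j},\qquad V_{ij}=-\kappa_{ij}e_i-\kappa_{ji}e_j .
\]
On the open set $\{a>0\}$ define
\begin{equation}\label{W-def}
W(B)=x^2(V_{12}+V_{13})+b^2V_{23},
\end{equation}
where $b^2V_{23}$ means $b(h_{223}e_3-h_{332}e_2)$.

This field is smooth even where $b=0$. Indeed, the eigenvalue $\lambda_1$ and its eigenline depend smoothly on $B$, and
\begin{gather*}
V_{12}+V_{13}=\nabla_{e_1}e_1-(\dv e_1)e_1,\\
b^2V_{23}=\sum_{p,q,s\in\{2,3\}}(T_{pq}h_{pqs}-T_{sp}h_{qqp})e_s ,
\end{gather*}
where $T$ is the traceless part of the restriction of $B$ to $e_1^\perp$. Thus $W(B)=\mathcal W(B)*\nabla B$, where $\mathcal W$ is a smooth $O(3)$-equivariant function on the set of symmetric matrices with $a>0$. It depends only on the traceless part of $B$ and is homogeneous of degree one.

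\begin{lem}\label{lem-W}
On $\{a>0\}$, in any orthonormal eigenbasis,
\begin{equation}\label{divW}
\dv W(B)=\mathcal R+\frac{2(x^2-b^2)}{ac}h_{123}^2+G_1+G_2+G_3 .
\end{equation}
Here
\begin{equation}\label{R-def}
\mathcal R=\tfrac12b^2\Scal+(x^2-b^2)\Ric(e_1,e_1),
\end{equation}
and, with $x_l=\frac13(2h_{11l}-h_{22l}-h_{33l})$ and $b_l=h_{22l}-h_{33l}$,
\begin{align*}
G_1&=(b^2-2x^2)\kappa_{12}\kappa_{13}-2xx_1(\kappa_{12}+\kappa_{13}),\\
G_2&=\frac ba\,h_{112}h_{332}+\frac{2x}a\,x_2h_{112}-2b_2h_{332},\\
G_3&=-\frac bc\,h_{113}h_{223}+\frac{2x}c\,x_3h_{113}+2b_3h_{223}.
\end{align*}
\end{lem}

\begin{proof}
The divergence is the sum of a term $\mathcal W(B)*\nabla^2B$ and a quadratic form in $\nabla B$ whose coefficients are universal continuous functions of $B$. By \eqref{W-def} and \eqref{ricci-id}, the first term is
\[
x^2(K_{12}+K_{13})+b^2K_{23}=\mathcal R .
\]

By continuity it suffices to identify the quadratic form when $b>0$. Since it is universal, we may compute it on $\mathbb R^3$, with $B$ the Hessian of a cubic polynomial. This realizes all values of $(B,\nabla B)$ at a point, and the first term vanishes.

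Let $e_i$ be a smooth eigenframe with dual coframe $\omega^i$. The connection forms $\omega_{ij}=\langle\nabla e_i,e_j\rangle$ satisfy $\omega_{ij}(e_l)=h_{ijl}/(\lambda_i-\lambda_j)$. The contraction of the volume form with $V_{12}$ is $-\omega_{12}\wedge\omega^3$. By the structure equations, its exterior derivative is
\[
-\omega_{13}\wedge\omega_{32}\wedge\omega^3+\omega_{12}\wedge\omega_{31}\wedge\omega^1+\omega_{12}\wedge\omega_{32}\wedge\omega^2 .
\]
On $(e_1,e_2,e_3)$ these three terms take the values
\[
\kappa_{31}\kappa_{32}-\frac{h_{123}^2}{bc},\qquad-\kappa_{12}\kappa_{13}+\frac{h_{123}^2}{ac},\qquad-\kappa_{21}\kappa_{23}-\frac{h_{123}^2}{ab}.
\]
The ordering of the eigenvalues played no role here. Hence, for $\{i,j,l\}=\{1,2,3\}$,
\[
\dv V_{ij}=\kappa_{li}\kappa_{lj}-\kappa_{ij}\kappa_{il}-\kappa_{ji}\kappa_{jl}-\frac{2h_{123}^2}{(\lambda_i-\lambda_l)(\lambda_j-\lambda_l)} .
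\]

Write $w_{12}=w_{13}=x^2$ and $w_{23}=b^2$, with $w_{ji}=w_{ij}$. In $\dv\sum_{i<j}w_{ij}V_{ij}$, the coefficient of $h_{123}^2$ is
\[
-2\Big(\frac{x^2}{bc}-\frac{x^2}{ab}+\frac{b^2}{ac}\Big)=\frac{2(x^2-b^2)}{ac}.
\]
The remaining terms are the sum over $l$ of
\[
(w_{ij}-w_{li}-w_{lj})\kappa_{li}\kappa_{lj}-e_l(w_{li})\kappa_{li}-e_l(w_{lj})\kappa_{lj}.
\]
Since $e_l(x)=x_l$ and $e_l(b)=b_l$, this expression equals $G_l$.
\end{proof}

\subsection{The gradient terms}
Suppose now that $F(\lambda_1,\lambda_2,\lambda_3)$ is constant. Differentiating once gives
\begin{equation}\label{constraint}
\sum_iF_ih_{iil}=0,\qquad l=1,2,3 .
\end{equation}
This eliminates $h_{lll}$ and leaves two independent variables in each $G_l$.

\begin{lem}\label{lem-pos}
Suppose that $a\geq b$, $a>0$, and that \eqref{constraint} holds with $0<F_i\leq\frac32F_j$ for all $i,j$. Then $G_l\geq0$ for each $l$, with equality only if $h_{11l}=h_{22l}=h_{33l}=0$.
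\end{lem}

\begin{proof}
(i). Consider $l=1$. Put $m_i=\frac13(1+2F_i/F_1)$ for $i=2,3$, so that $\frac79\leq m_i\leq\frac43$ and $\frac23\leq m_2/m_3\leq\frac32$. By \eqref{constraint}, $x_1=-m_2a\kappa_{12}-m_3c\kappa_{13}$. Hence
\[
G_1=\alpha\kappa_{12}^2+(\alpha+\beta-\Gamma)\kappa_{12}\kappa_{13}+\beta\kappa_{13}^2,
\]
where $\alpha=2xam_2$, $\beta=2xcm_3$ and $\Gamma=2x^2-b^2\in[x^2,2x^2]$. This form is positive definite exactly when
\[
(\sqrt\alpha-\sqrt\beta)^2<\Gamma<(\sqrt\alpha+\sqrt\beta)^2 .
\]
The upper bound holds because $\alpha+\beta\geq\frac{14}3x^2$. By \eqref{range}, both $\alpha$ and $\beta$ are at most $\frac{16}3x^2$, and $\frac13\leq\alpha/\beta\leq\frac32$. Therefore
\[
|\sqrt\alpha-\sqrt\beta|\leq\frac4{\sqrt3}\Big(1-\frac1{\sqrt3}\Big)x<x ,
\]
which gives the lower bound.

(ii). For $l=2$ and $l=3$, let $(p,q,\xi,\tau,\tau')$ stand respectively for
\[
\Big(h_{112},h_{332},\frac xa,\frac{F_1}{F_2},\frac{F_3}{F_2}\Big)\qquad\text{and}\qquad\Big(h_{113},h_{223},\frac xc,\frac{F_1}{F_3},\frac{F_2}{F_3}\Big).
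\]
Then $\xi\in[\frac12,1]$, $\tau,\tau'\in[\frac23,\frac32]$ and $h_{lll}=-\tau p-\tau'q$. Using $b=3x-2a=2c-3x$, we obtain in both cases
\[
G_l=\tfrac23\xi(2+\tau)p^2+\Big(3\xi+\tfrac23\xi(\tau'-1)+2(\tau-1)\Big)pq+2(1+\tau')q^2 .
\]
The coefficients of $p^2$ and $q^2$ are at least $\frac{16}9\xi$ and $\frac{10}3$. The coefficient of $pq$ lies between $0$ and $\frac{10}3\xi+1$. Finally,
\[
\big(\tfrac{10}3\xi+1\big)^2<\tfrac{640}{27}\,\xi
\]
holds at $\xi=\frac12$ and at $\xi=1$, and hence on the whole interval by convexity. So $G_l$ is positive definite in $(p,q)$.
\end{proof}

\section{Proof of Theorems \ref{thm-cod} and \ref{thm-int}}

We extend $\mathcal R$ to all of $M$ as follows. Where $a\geq b$ and $a>0$, it is given by \eqref{R-def}. Where $b\geq a$ and $b>0$, it is given by the same formula for $-B$. Where $a=b=0$, it is zero. The first two definitions both give $\frac12b^2\Scal$ when $a=b$.

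\begin{prop}\label{prop-int}
Let $M^3$ be closed and connected, and let $B$ be a Codazzi tensor with $F(\lambda_1,\lambda_2,\lambda_3)$ constant, where $F$ satisfies Assumption \ref{assum}. Then
\[
\int_M\mathcal R\,d\mu\leq0 .
\]
If equality holds, the eigenvalues of $B$ are constant, and either $B$ is parallel or $a=b>0$.
\end{prop}

\begin{proof}
On the three sets just described, let $V$ be $W(B)$, $W(-B)$ and $0$ respectively. Where $a=b>0$ we have $x=b$, and
\[
W(B)=W(-B)=b^2(V_{12}+V_{13}+V_{23}).
\]
So $V=\mathcal V(B)*\nabla B$, where $\mathcal V$ is a function of the traceless part of $B$ which is homogeneous of degree one and, away from the origin, continuous and piecewise smooth. Such a function is Lipschitz, and therefore so is $V$.

Almost everywhere on each of the three sets, $\dv V$ equals $\dv W(B)$, $\dv W(-B)$ or $0$ respectively. The tensor $-B$ satisfies \eqref{constraint} with the same coefficients, so Lemmas \ref{lem-W} and \ref{lem-pos} apply to it as well. We conclude that $\dv V\geq\mathcal R$ almost everywhere, and the inequality follows by integration.

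Suppose that equality holds. If $B$ is everywhere a multiple of $g$, the Codazzi equations make it parallel. Otherwise let $\Omega$ be a component of the open set $\{c>0\}$. By Lemma \ref{lem-pos}, all $h_{iil}$ vanish almost everywhere on $\Omega$. Thus $\tr B$, $\tr B^2$ and $\tr B^3$ are constant on $\Omega$, and so are the eigenvalues. It follows that $\Omega$ is closed, so $\Omega=M$. If $a\neq b$, the coefficient of $h_{123}^2$ in \eqref{divW}, applied to $B$ or $-B$ as appropriate, is positive. Then $h_{123}=0$ too, and $B$ is parallel.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-cod}]
By \eqref{range} and \eqref{R-def}, the condition $\Ric\geq0$ implies $\mathcal R\geq0$. Hence $\mathcal R=0$, and equality holds in Proposition \ref{prop-int}. Only the case of constant eigenvalues with $a=b>0$ remains. There $\mathcal R=\frac12b^2\Scal$, so $\Scal=0$. Then $\Ric=0$ and $M$ is flat. Since $\tr B$ and $|B|^2$ are constant, \eqref{divX} gives $\nabla B=0$. The statement about hypersurfaces follows from \S\ref{sec-known}(a).
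\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-int}]
Passing to a double cover if necessary, we take $B=A$ and let $F$ be the trace. Where $a\geq b$, we have
\[
x=\lambda_1=\Lambda,\qquad b^2=2S-3\Lambda^2,\qquad\Ric(e_1,e_1)=2-\Lambda^2,\qquad\Scal=6-S .
\]
Thus the integrand of \eqref{int-ineq} equals $-2\mathcal R$ there. It is even in $A$, so this identity holds everywhere. Proposition \ref{prop-int} gives \eqref{int-ineq}, and shows that equality forces constant principal curvatures. By \S\ref{sec-known}(b), $M$ then covers one of the three listed hypersurfaces. On these, $(S,\Lambda^2)$ is $(0,0)$, $(3,2)$ or $(6,3)$, and the integrand vanishes.
\end{proof}

\begin{rem}
In Theorem \ref{thm-cod}, $\Ric\geq0$ cannot be weakened to $\Scal\geq0$: Cartan's minimal hypersurface in $\mathbb S^4$ is scalar flat, and its second fundamental form is not parallel. Nor does the theorem hold in all dimensions. Cartan's minimal hypersurface in $\mathbb S^7$ has principal curvatures $0,\pm\sqrt3$, each of multiplicity two, and so $\Ric\geq2$. We do not claim that the ratio $\frac32$ in Assumption \ref{assum} is optimal.
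\end{rem}

\end{document}
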